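\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\Tr}{Tr}

\title{Robust and Heavy-Tailed Mean Estimation,\\ via a Trace and a Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hopkins, Li and Zhang (NeurIPS '20) proved that mean estimation from corrupted samples and from heavy-tailed samples both reduce to one worst-case problem, spectral sample reweighing, and that a filter solves this problem in $O(d)$ iterations. We give short, elementary proofs of both statements at full strength.

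For the reduction, we scan the samples once and discard those that come too close to a moving barrier. The quantity $2^{\#\text{discarded}}$, divided by a determinant, is a supermartingale. This observation replaces the Lugosi--Mendelson lemma, semidefinite duality, Gaussian rounding and matrix concentration. For the filter, we show that each step lowers the trace of the covariance by a fixed amount. No regret bound, projection or spectral signature lemma is needed. The only outside result that the two proofs use is the guarantee of the power method.
\end{abstract}

\section{Introduction}

The sample mean is a poor estimator when the data contain outliers. One planted point can move it arbitrarily far, and a heavy-tailed distribution produces such points on its own. Let $X_1,\dots,X_n\in\R^d$ be i.i.d.\ with unknown mean $\mu$ and unknown finite covariance $\Sigma$. There are two standard ways to ask for a better estimate of $\mu$.
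\begin{itemize}
\item \emph{Robust mean estimation:} an adversary reads the samples and overwrites at most $\eta n$ of them before we see them.
\item \emph{Heavy-tailed mean estimation:} nothing is overwritten, but the error bound must hold with probability $1-\delta$, where $\delta$ may be exponentially small in $n$.
\end{itemize}
The optimal error for the two tasks together is known \cite{LM19,LM21} to be of order
\begin{equation}\label{eq:rate}
r=\left(\frac{\Tr\Sigma}{n}+\frac{\|\Sigma\|\log(1/\delta)}{n}+\eta\|\Sigma\|\right)^{1/2}.
\end{equation}

Hopkins, Li and Zhang \cite{HLZ20} showed that one deterministic problem underlies both tasks: remove a little weight from a point set so that its covariance has small spectral norm. The hard part of their reduction is to show that random data admit such weights. For heavy tails they start from a lemma of Lugosi and Mendelson \cite{LM19}, which rests on empirical process theory, and convert it into a spectral bound by duality and Gaussian rounding. For corruptions they import a separate matrix concentration result \cite{DKK17}.
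\begin{quote}
\emph{Question 1: Can the weights be constructed directly, by a second-moment calculation?}
\end{quote}

To compute the weights in $O(d)$ iterations, they prune the data and run multiplicative weights with a Kullback--Leibler projection. The analysis combines a regret bound with a spectral signature lemma, which controls the drift of the weighted mean.
\begin{quote}
\emph{Question 2: Can the iteration bound be read off from the covariance matrix itself?}
\end{quote}

\subsection{Our Results}

We answer both questions positively, and so reprove the two central theorems of \cite{HLZ20}. The deterministic problem is called \emph{spectral sample reweighing} and is stated in Definition~\ref{def:ssr}. The first theorem is the reduction to it.

\begin{theorem}[\cite{HLZ20}, informal, see Theorem~\ref{thm:reduction}]
Error $O(r)$ can be attained with one call to any constant-factor approximation for spectral sample reweighing, at a constant parameter $\epsilon$, and $O(nd)$ additional time.
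\end{theorem}

All the probability in our proof is contained in Lemma~\ref{lem:select}, which is our main contribution. Given $k$ independent vectors $Z_i$ with $\E Z_iZ_i^\top\preceq S$ and any $\gamma>0$, it builds a set $G\subseteq[k]$ with
\[
\frac1k\sum_{i\in G}Z_iZ_i^\top\preceq 2S+\gamma I
\qquad\text{and}\qquad
\E\,2^{\,k-|G|}\le\det(I+2S/\gamma).
\]
Its proof uses the determinant of a rank-one update and the inequality $1+x\le e^x$. It handles all directions at once by keeping one matrix positive definite, so there is no supremum to bound.

The second theorem supplies the approximation algorithm.

\begin{theorem}[\cite{HLZ20}, informal, see Theorem~\ref{thm:filter}]
A filter with multiplicative updates approximates spectral sample reweighing within a constant factor in $O(d)$ iterations and $\widetilde O(nd^2)$ time.
\end{theorem}

Our filter repeats a single operation, which cuts the variance in one direction down to a threshold $\theta$. Applying it to the $d$ coordinate axes brings the trace down to $d\theta$. After that, each direction of variance above $2\theta$ uses up more than $\theta$ of the trace, so fewer than $d$ further steps occur.

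Nothing is lost in the parameters. For the filter, \cite[Section~3]{HLZ20} obtains the factor $60$ for $\epsilon\le1/10$ and removes weight $3\epsilon$. We obtain $54$ for $\epsilon\le1/5$ and remove weight $2\epsilon$. For robust estimation, $O(d/\eta)$ samples suffice in place of the $O(d\log d/\eta)$ of \cite[Section~4]{HLZ20}. We do not revisit the other algorithms analyzed in that paper, such as gradient descent and matrix multiplicative weights.

\subsection{Related work}

Efficient robust mean estimation begins with \cite{DKK19,LRV16}. The optimal heavy-tailed rate is due to \cite{LM19} and was first reached in polynomial time in \cite{Hop20}. The rounding step used in \cite{HLZ20} comes from Depersin and Lecu\'e \cite{DL19}.

Diakonikolas, Kane and Pensia \cite{DKP20} independently connected the two tasks. They proved the combined rate \eqref{eq:rate} for filtering applied to bucket means, also through the probabilistic lemma of \cite{LM19,DL19}. The estimator in Section~\ref{sec:est} is the one used by them and by \cite{HLZ20}. Recently Oliveira, Rico and Thompson \cite{ORT26} removed both the buckets and the rounding, and treated higher moments as well. Their results are more general than ours, and rely on concentration of counting and truncated empirical processes.

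The moving barrier in Lemma~\ref{lem:select} is an idea of Batson, Spielman and Srivastava \cite{BSS12}. Srivastava and Vershynin \cite{SV13} applied it to random samples, with a trace-of-inverse potential. They keep every sample and assume more than two moments. Determinant potentials are familiar from online row sampling \cite{CMP20} and self-normalized martingale bounds \cite{APS11}. We have not found the supermartingale of Lemma~\ref{lem:select}, or a barrier proof of the reduction, in earlier work.

Our filter is assembled from known parts. Soft downweighting appears in \cite{Ste18}, and downweighting until the total score meets a target appears in \cite{DHL19}. Centering at a median is taken from \cite[Appendix~E]{HLZ20}. The usual short analysis of such filters gives $O(\epsilon n)$ iterations; see \cite{ZJS20}. The nearly linear time filters of \cite{DKKLT22,DKPP22} track the trace of a high power of the covariance, using random projections and a matrix trace inequality. Our iteration count is the first-power version of their argument, in which both tools can be dropped.

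\subsection{Organization}

Section~\ref{sec:filter} defines the reweighing problem and solves it. Section~\ref{sec:select} proves the selection lemma, and Section~\ref{sec:est} derives the reduction from it. The equivalence between two notions of center in \cite{HLZ20} is no longer needed, but we record a short proof in Appendix~\ref{app:centers}.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean and spectral norms and $s_+=\max(s,0)$. Logarithms are natural unless a base is shown. Running times count arithmetic operations, and $\widetilde O$ hides logarithmic factors. Let
\[
\W_{n,\epsilon}=\Big\{w\in\R^n:\ \sum_i w_i=1,\ \ 0\le w_i\le\frac1{(1-\epsilon)n}\Big\}.
\]
For points $x_1,\dots,x_n\in\R^d$ and nonnegative weights $w\neq0$, put
\[
|w|=\sum_iw_i,\qquad \mu(w)=\frac1{|w|}\sum_iw_ix_i,\qquad M(w,\nu)=\sum_iw_i(x_i-\nu)(x_i-\nu)^\top,
\]
and $M(w)=M(w,\mu(w))$. The mean minimizes squared error, so
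\begin{equation}\label{eq:var}
v^\top M(w)v=\min_{m\in\R}\sum_iw_i(\langle v,x_i\rangle-m)^2 .
\end{equation}
In particular, $w'\le w$ entrywise implies $M(w')\preceq M(w)$. Applying $1+x\le e^x$ to eigenvalues gives
\begin{equation}\label{eq:det}
\det(I+A)\le e^{\Tr A}\qquad\text{for symmetric }A\succeq-I.
\end{equation}

\begin{fact}[power method \cite{KW92}]\label{fact:power}
Let $M\succeq0$ be a $d\times d$ matrix and $\beta\in(0,1)$. Using $O(\log(2d/\beta))$ products of $M$ with a vector, one can find a unit vector $v$ such that $v^\top Mv\ge\frac78\|M\|$ with probability at least $1-\beta$.
\end{fact}

\section{The Reweighing Problem and a Trimming Algorithm}\label{sec:filter}

\begin{definition}[spectral sample reweighing \cite{HLZ20}]\label{def:ssr}
Given $x_1,\dots,x_n\in\R^d$ and a parameter $\epsilon$, let
\[
\OPT=\min\{\|M(w,\nu)\|:\ w\in\W_{n,\epsilon},\ \nu\in\R^d\}.
\]
An \emph{$\alpha$-approximation} returns $w\in\W_{n,3\epsilon}$ and $\nu\in\R^d$ with $\|M(w,\nu)\|\le\alpha\,\OPT$. In the \emph{promise version}, a number $\lambda\ge\OPT$ is part of the input, and the requirement is $\|M(w,\nu)\|\le\alpha\lambda$.
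\end{definition}

\begin{theorem}[reweighing via trimming]\label{thm:filter}
Let $\epsilon\in(0,1/5]$ and $\delta\in(0,1)$, and let $\lambda>0$ satisfy $\lambda\ge\OPT$. With probability at least $1-\delta$, Algorithm~\ref{alg:filter} returns $w\in\W_{n,2\epsilon}$ and $\nu$ with $M(w,\nu)\preceq54\lambda I$. It takes at most $2d$ iterations and $\widetilde O(nd^2\log(2/\delta))$ time.
\end{theorem}

Set $\theta=14\lambda$. For a unit vector $v$, let $m(v)$ be an unweighted median of the $n$ numbers $\langle v,x_i\rangle$, and define the scores $\tau_i=(\langle v,x_i\rangle-m(v))^2$. The operation $\textsc{Trim}(w,v)$ returns the weights
\[
w_i'=w_i(1-t\tau_i)_+,\qquad\text{where $t\ge0$ is least such that }\sum_iw_i'\tau_i\le\theta .
\]
As a function of $t$, the last sum is continuous, nonincreasing, piecewise linear and eventually zero. So $t$ exists, and a binary search over the sorted breakpoints $1/\tau_i$ finds it in $O(n\log n)$ time. If $t>0$, the sum equals $\theta$; in particular, the weights never all vanish. By \eqref{eq:var},
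\begin{equation}\label{eq:trimmed}
v^\top M(w')v\le\theta .
\end{equation}

\begin{algo}[trimming for spectral sample reweighing]\label{alg:filter}
Start from $w=(1/n,\dots,1/n)$.
\begin{enumerate}
\item For $j=1,\dots,d$, set $w\leftarrow\textsc{Trim}(w,e_j)$, where $e_j$ is the $j$th coordinate vector.
\item Compute $v$ by applying Fact~\ref{fact:power} to $M(w)$ with $\beta=\delta/d$.
\item If $v^\top M(w)v>2\theta$, set $w\leftarrow\textsc{Trim}(w,v)$ and go to step 2. Otherwise return $w/|w|$ and $\mu(w)$.
\end{enumerate}
\end{algo}

The promise $\lambda\ge\OPT$ enters only through the next lemma.

\begin{lemma}[trimming removes little weight]\label{lem:mass}
If $\epsilon\le1/5$ and $\lambda\ge\OPT$, then any sequence of trims, started from the uniform weights, leaves $|w|\ge1-2\epsilon$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
The weights only decrease, and hence so does $M(w)$. By \eqref{eq:trimmed}, after step 1 every diagonal entry of $M(w)$ is at most $\theta$, so $\Tr M(w)\le d\theta$. For a trim in step 3, the matrix $M(w)-M(w')$ is positive semidefinite, and therefore
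\[
\Tr M(w)-\Tr M(w')\ \ge\ v^\top\big(M(w)-M(w')\big)v\ >\ 2\theta-\theta=\theta .
\]
Thus step 3 trims fewer than $d$ times, and step 2 runs at most $d$ times. Multiplying a vector by $M(w)$ costs $O(nd)$, which gives the running time.

With probability at least $1-\delta$, every call to the power method succeeds. The final weights then satisfy $\|M(w)\|\le\frac87\cdot2\theta=32\lambda$. By Lemma~\ref{lem:mass}, $|w|\ge1-2\epsilon\ge3/5$. So $w/|w|$ lies in $\W_{n,2\epsilon}$, and its covariance has norm at most $\frac53\cdot32\lambda<54\lambda$.
\end{proof}

\paragraph{Accounting for the removed weight.}
Fix $w^*\in\W_{n,\epsilon}$ and $\nu^*$ with $M(w^*,\nu^*)\preceq\lambda I$, where $\epsilon\le 1/5$. We first check that the scores are small on average under $w^*$.

\begin{lemma}[median scores]\label{lem:median}
For every unit vector $v$, we have $\sum_iw_i^*\tau_i\le7\lambda$.
\end{lemma}

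\begin{proof}
Let $m=m(v)$ and $a=\langle v,\nu^*\rangle$. By symmetry assume $a\le m$. At most $n/2$ indices have $\langle v,x_i\rangle<m$, and each has $w_i^*\le\frac5{4n}$. The other indices therefore carry $w^*$-weight at least $3/8$, and they satisfy $\langle v,x_i\rangle-a\ge m-a$. Hence $\frac38(m-a)^2\le v^\top M(w^*,\nu^*)v\le\lambda$. The triangle inequality in $L^2(w^*)$ now gives
\[
\Big(\sum_iw_i^*\tau_i\Big)^{1/2}\le\sqrt\lambda+(m-a)\le\big(1+\sqrt{8/3}\big)\sqrt\lambda\le\sqrt{7\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Let $g_i=(1-\epsilon)nw_i^*$, which measures the extent to which $x_i$ is an inlier. Then $g_i\in[0,1]$ and $\sum_i(1-g_i)=\epsilon n$.

A trim with $t=0$ removes nothing. A trim with $t>0$ removes $\Delta_i=w_i\min(1,t\tau_i)$ from point $i$, and $t\,w_i'\tau_i\le\Delta_i\le t\tau_i/n$. By Lemma~\ref{lem:median} and $\sum_iw_i'\tau_i=\theta=14\lambda$,
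\[
\sum_ig_i\Delta_i\ \le\ t\sum_iw_i^*\tau_i\ \le\ 7\lambda t\ =\ \frac t2\sum_iw_i'\tau_i\ \le\ \frac12\sum_i\Delta_i .
\]
Let $D_i\le1/n$ be the total weight removed from point $i$. Summing over all trims and rearranging gives $\frac12\sum_iD_i\le\sum_i(1-g_i)D_i\le\epsilon$.
\end{proof}

\paragraph{Unknown scale.}
When $\Sigma$ is unknown, no value of $\lambda$ is at hand. A logarithmic number of guesses is enough.

\begin{corollary}[reweighing without a promise]\label{cor:free}
For $\epsilon\in(0,1/5]$, there is a $108$-approximation that succeeds with probability $1-\delta$ and runs in time $\widetilde O(nd^2\log(2/\delta))$.
\end{corollary}

\begin{proof}
Let $c=(m(e_1),\dots,m(e_d))$, and compute $R=\min_{w\in\W_{n,\epsilon}}\sum_iw_i\|x_i-c\|^2$ by sorting. The trace of $M(w,c)$ bounds its norm, so $\OPT\le R$. Lemma~\ref{lem:median} with $\lambda=\OPT$, summed over the coordinates, gives $R\le7d\cdot\OPT$. If $R=0$, return the minimizing weights and $c$.

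Otherwise run Algorithm~\ref{alg:filter} with $\lambda=2^{-j}R$ for each integer $0\le j\le\log_2(7d)$, dividing $\delta$ equally among the runs. The iteration bound and the bound $\|M(w)\|\le32\lambda$ did not use the promise, so they apply to every run. Among the runs that end with $|w|\ge1-2\epsilon$, take the one with the least $\lambda$. Some guess lies in $[\OPT,2\,\OPT)$, and it qualifies by Lemma~\ref{lem:mass}. So the chosen output has norm at most $54\cdot2\,\OPT$.
\end{proof}

\section{Spectral Centrality of Independent Samples}\label{sec:select}

We now show that independent vectors have a bounded empirical second moment once a few of them are discarded.

\begin{lemma}[selection lemma]\label{lem:select}
Let $Z_1,\dots,Z_k\in\R^d$ be independent with $\E Z_iZ_i^\top\preceq S$, and let $\gamma>0$. There is a set $G\subseteq[k]$, depending on the $Z_i$, such that
\[
\frac1k\sum_{i\in G}Z_iZ_i^\top\preceq2S+\gamma I\quad\text{always,}\qquad\text{and}\qquad \E\,2^{\,k-|G|}\le\det(I+2S/\gamma)\le e^{2\Tr S/\gamma}.
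\]
\end{lemma}

Think of a matrix-valued budget that earns $2S$ in each step and pays $Z_iZ_i^\top$ to keep $Z_i$. We keep a vector when it costs at most half of the current budget.

\begin{proof}
Set $B_0=k\gamma I$. For $i=1,\dots,k$, let
\[
C_i=B_{i-1}+2S,\qquad q_i=Z_i^\top C_i^{-1}Z_i .
\]
If $q_i\le1/2$, put $i$ in $G$ and set $B_i=C_i-Z_iZ_i^\top$. Otherwise discard $i$ and set $B_i=C_i$. In the first case $B_i=C_i^{1/2}(I-yy^\top)C_i^{1/2}$, where $y=C_i^{-1/2}Z_i$ has $\|y\|^2=q_i$. So $B_i$ remains positive definite, and $\det B_i=(1-q_i)\det C_i$. At the end,
\begin{equation}\label{eq:budget}
0\ \prec\ B_k=k(\gamma I+2S)-\sum_{i\in G}Z_iZ_i^\top,
\end{equation}
which is the first claim.

Let $N_i$ be the number of indices discarded in the first $i$ steps, and define
\[
\Phi_i=\frac{2^{N_i}}{\det B_i}.
\]
The ratio $\Phi_i/\Phi_{i-1}$ equals $\det B_{i-1}/\det C_i$ times a factor, which is $1/(1-q_i)$ if $q_i\le1/2$ and is $2$ if $q_i>1/2$. In both cases the factor is at most $1+2q_i$.

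Condition on $Z_1,\dots,Z_{i-1}$. This fixes $\Phi_{i-1}$, $B_{i-1}$ and $C_i$. With $p=\Tr(C_i^{-1}S)$, the conditional mean of $q_i$ is at most $p$. Also, by \eqref{eq:det},
\[
\frac{\det B_{i-1}}{\det C_i}=\det\big(I-2C_i^{-1/2}SC_i^{-1/2}\big)\le e^{-2p}.
\]
Therefore
\[
\E[\Phi_i\mid Z_1,\dots,Z_{i-1}]\le e^{-2p}(1+2p)\,\Phi_{i-1}\le\Phi_{i-1},
\]
and so $\E\Phi_k\le\Phi_0=1/\det(k\gamma I)$. By \eqref{eq:budget}, $2^{N_k}=\Phi_k\det B_k\le\Phi_k\det(k(\gamma I+2S))$. Taking expectations gives $\E\,2^{N_k}\le\det(I+2S/\gamma)$, and \eqref{eq:det} gives the last bound.
\end{proof}

The set $G$ is used only in the analysis. The estimator never computes it and does not need to know $S$.

\section{Estimation under Corruptions and Heavy Tails}\label{sec:est}

We treat the two tasks together. Recall that the adversary overwrites at most $\eta n$ of the samples,\footnote{If the adversary may also reorder the samples, first shuffle the input uniformly at random. The composition of the two permutations is uniform and independent of the data, so the underlying clean samples are again i.i.d.} and that $r$ is defined in \eqref{eq:rate}.

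\begin{theorem}[mean estimation via reweighing]\label{thm:reduction}
Let $\epsilon\in(0,1/5]$, $\alpha\ge1$, $0\le\eta\le\epsilon/2$ and $e^{-\epsilon n/5}\le\delta<1$. Form
\[
k=\left\lceil\frac{\max\{2\eta n,\ 5\log(1/\delta)\}}{\epsilon}\right\rceil
\]
disjoint buckets of $\lfloor n/k\rfloor$ consecutive observed samples each, and let $x_1,\dots,x_k$ be their means. Let $(w,\nu)$ be the output of any $\alpha$-approximation for spectral sample reweighing on $x_1,\dots,x_k$ with parameter $\epsilon$. Then, with probability at least $1-\delta$,
\[
\|\nu-\mu\|\le30\sqrt{\alpha/\epsilon}\cdot r .
\]
The same holds for the promise version with $\lambda=42r^2/\epsilon$. The time spent outside the call is $O(nd)$.
\end{theorem}

Besides the selection lemma, we need the standard fact that two weightings with small second moments have nearby centers; compare \cite{ZJS20}.

\begin{lemma}[centers are close]\label{lem:close}
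Let $\epsilon\le1/5$, $w\in\W_{k,3\epsilon}$ and $w^*\in\W_{k,\epsilon}$. For all $\nu,\nu^*\in\R^d$,
\[
\|\nu-\nu^*\|\le\sqrt5\,\big(\|M(w,\nu)\|^{1/2}+\|M(w^*,\nu^*)\|^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $u_i$ be the smaller of $(1-3\epsilon)w_i$ and $(1-\epsilon)w_i^*$. Both numbers are at most $1/k$, so $u_i$ is at least their sum minus $1/k$. Hence $|u|\ge1-4\epsilon\ge1/5$. For a unit vector $v$, apply the triangle inequality in $L^2(u)$ to $\langle v,\nu-\nu^*\rangle=\langle v,x_i-\nu^*\rangle-\langle v,x_i-\nu\rangle$. Since $u\le w$ and $u\le w^*$, this gives
\[
|u|^{1/2}\,|\langle v,\nu-\nu^*\rangle|\le\|M(w^*,\nu^*)\|^{1/2}+\|M(w,\nu)\|^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The hypotheses give $1\le k\le n$. Let $Z_i$ be the mean of bucket $i$ before corruption, minus $\mu$. These vectors are independent, and
\[
\E Z_iZ_i^\top=\frac{\Sigma}{\lfloor n/k\rfloor}\preceq S:=\frac{2k}n\Sigma .
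\]
\begin{itemize}
\item \emph{Promise.} Apply Lemma~\ref{lem:select} with $\gamma=32\Tr\Sigma/(\epsilon n)$, so that $2\Tr S/\gamma=\epsilon k/8$. (If $\Sigma=0$, simply take $G=[k]$.) By Markov's inequality,
\[
\Pr\big[k-|G|>\epsilon k/2\big]\le e^{\epsilon k/8}\,2^{-\epsilon k/2}\le e^{-\epsilon k/5}\le\delta .
\]
Assume from now on that $k-|G|\le\epsilon k/2$. The adversary touches at most $\eta n\le\epsilon k/2$ buckets, so at least $(1-\epsilon)k$ indices $i\in G$ have $x_i=\mu+Z_i$. The uniform distribution $w^*$ on these indices lies in $\W_{k,\epsilon}$, and
\[
\|M(w^*,\mu)\|\le\frac{2\|S\|+\gamma}{1-\epsilon}\le\frac54\left(\frac{4k\|\Sigma\|}n+\frac{32\Tr\Sigma}{\epsilon n}\right)\le\frac{42r^2}\epsilon=\lambda .
\]
The last inequality uses $k\le1+(2\eta n+5\log(1/\delta))/\epsilon$ and $4\|\Sigma\|\le\Tr\Sigma/\epsilon$, which bound the parenthesis by $33r^2/\epsilon$. In particular, $\OPT\le\lambda$.

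\item \emph{Output.} In either version of the problem, the output satisfies $\|M(w,\nu)\|\le\alpha\lambda$. Lemma~\ref{lem:close} with $\nu^*=\mu$ gives
\[
\|\nu-\mu\|\le(\sqrt\alpha+1)\sqrt{5\lambda}\le30\sqrt{\alpha/\epsilon}\cdot r.\qedhere
\]
\end{itemize}
\end{proof}

Taking $\epsilon=1/5$ and using Corollary~\ref{cor:free} for the call gives a complete estimator.

\begin{corollary}[filter for mean estimation]\label{cor:est}
Let $\eta\le1/10$ and $e^{-n/25}\le\delta<1$. Given only the observed samples, $\eta$ and $\delta$, one can compute $\widehat\mu$ with $\|\widehat\mu-\mu\|=O(r)$ with probability at least $1-2\delta$. The running time is $O(nd)+\widetilde O(kd^2\log(2/\delta))$, where $k\le n$ is as in Theorem~\ref{thm:reduction}.
\end{corollary}

\paragraph{The two special cases.}
Suppose that $\Sigma\preceq\sigma^2I$, $n=\Omega(d/\eta)$ and $\delta$ is a constant. Then the error is $O(\sigma\sqrt\eta)$ and the time is $\widetilde O(nd^2)$. This is the robust estimation theorem of \cite[Section~4]{HLZ20}.

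Suppose instead that $\eta=0$. Then the error is $O\big(\sqrt{\Tr\Sigma/n}+\sqrt{\|\Sigma\|\log(1/\delta)/n}\big)$ and the time is $O(nd)+\widetilde O(k^2d^2)$, with $k=O(\log(2/\delta))$. This is the heavy-tailed theorem of \cite[Section~6]{HLZ20} together with its corollary for the filter. In both cases Theorem~\ref{thm:reduction} allows any other constant-factor approximation in place of the filter.

\section{Discussion}

Each of the two theorems follows from tracking one scalar: a trace for the algorithm and a determinant for the samples. The proof of Lemma~\ref{lem:select} uses independence only through the bound $\E[Z_iZ_i^\top\mid Z_1,\dots,Z_{i-1}]\preceq S$. It therefore holds unchanged for any sequence with this property, which may make it useful for adaptively collected data.

\appendix

\section{Spectral and Combinatorial Centers}\label{app:centers}

Nothing above depends on this appendix. We follow the minimax and rounding argument of \cite{DL19,HLZ20}. The only change is that a first-moment bound replaces the Paley--Zygmund and Borell--TIS inequalities.

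\begin{proposition}[equivalence of centers]
Let $x_1,\dots,x_k,\nu\in\R^d$ and $\epsilon\in(0,1)$, and put $F=\min_{w\in\W_{k,\epsilon}}\|M(w,\nu)\|$.
\begin{enumerate}
\item[(a)] For every unit $v$ and $s>0$, at most $(\epsilon+F/s)k$ indices satisfy $\langle x_i-\nu,v\rangle^2\ge s$.
\item[(b)] For some unit $v$, at least $\epsilon k/2$ indices satisfy $\langle x_i-\nu,v\rangle^2\ge F/100$.
\end{enumerate}
\end{proposition}

Taking $\epsilon=0.3$ and $s=100\lambda$ in (a), and $\epsilon=0.1$ in (b), gives the two propositions of \cite[Section~5]{HLZ20}.

\begin{proof}
(a) By Markov's inequality, the optimal $w$ gives the remaining indices weight at least $1-F/s$. So there are at least $(1-F/s)(1-\epsilon)k\ge(1-\epsilon-F/s)k$ of them.

(b) The norm $\|M(w,\nu)\|$ is the maximum of $\Tr(UM(w,\nu))$ over $U\succeq0$ with $\Tr U=1$. This expression is bilinear in $(w,U)$ and both domains are compact and convex, so the minimax theorem lets us exchange $\min$ and $\max$. Thus for some such $U$, the numbers $t_i=(x_i-\nu)^\top U(x_i-\nu)$ satisfy $\sum_iw_it_i\ge F$ for all $w\in\W_{k,\epsilon}$. More than $\epsilon k$ indices have $t_i\ge F$, since otherwise the uniform weights on the rest would violate this.

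Draw $g\sim N(0,U)$. If $t_i\ge F$, then $\langle x_i-\nu,g\rangle^2\ge0.09F$ with probability at least $1-0.6/\sqrt{2\pi}>3/4$. Also $\Pr[\|g\|^2>9]\le1/9$, because $\E\|g\|^2=1$. So each such $i$ satisfies the inequality in (b) for $v=g/\|g\|$ with probability above $1/2$. The expected number of indices that satisfy it is therefore at least $\epsilon k/2$.
\end{proof}

\end{document}
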